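\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\KO}{\mathbf{KO}}
\newcommand{\KT}{\mathbf{KT}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Motivic nilpotence, the transfer and one Adams operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hornbostel proved that an unstable motivic Kahn-Priddy theorem would
imply motivic Nishida nilpotence, and concluded that the former fails
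at the prime $2$. We give a short proof of both results which needs
neither power operations nor any non-nilpotence theorem. Since a field
has no negative $K$-groups, one Adams operation obstructs lifting along
the transfer, and this obstruction is non-zero for every field and
every prime. We also recover his comparison of $S[\eta^{-1},\mu_9^{-1}]$
with Witt theory without using the theorem of Andrews and Miller.
\end{abstract}

\section{Introduction}

Let $k$ be a field and $S$ the sphere spectrum in $\SH(k)$. We grade
spheres so that $S^{1,0}$ is the simplicial circle and
$S^{1,1}=\mathbb{G}_m$. For a prime $p$ and a sphere $T=S^{q,w}$, the
extended power $D_pT=(E\Sigma_p)_+\wedge_{\Sigma_p}T^{\wedge p}$, formed
with the simplicial $E\Sigma_p$, has a transfer
$\tau_p:D_pT\to T^{\wedge p}$. It induces maps of stable homotopy groups
\begin{equation}\label{transfer}
(\tau_p)_*:\pi_{pq+s,\,pw+t}(D_pS^{q,w})\longrightarrow\pi_{s,t}(S).
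\end{equation}
In topology the corresponding maps are $p$-locally onto in a range
\cite[Theorem II.2.8]{BMMS}. This form of the Kahn-Priddy theorem
\cite{KP} is the main input to Nishida's nilpotence theorem \cite{N}.
Following Hornbostel \cite[Definition 2.2]{H}, we say that the
\emph{unstable motivic Kahn-Priddy theorem} holds for $k$ at $p$ if
(\ref{transfer}) is $p$-locally onto in all weights whenever $(q,s)$
lies in the classical range. All we need to know about that range is
that, for each $s\geq1$, it contains $(q,s)$ for all sufficiently
divisible $q$. The main theorem of \cite{H} is the following.

\begin{theorem}[{Hornbostel \cite[Theorem 2.7]{H}}]\label{main}
If the unstable motivic Kahn-Priddy theorem holds for $k$ at $p$, then
every $p$-power torsion element of $\pi_{s,t}(S)$ with $s\geq1$ is
nilpotent.
\end{theorem}

The proof in \cite{H} sets up power operations for motivic
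$H_\infty$-spectra and follows the argument of Nishida and May. The
theorem is then applied to two elements of order $2$: the Hopf map
$\eta\in\pi_{1,1}(S)$ over fields which are not formally real, and the
class $\mu_9\in\pi_{9,5}(S)$ over $\C$, which is detected by $\alpha_5$
in the Adams-Novikov spectral sequence. They are not nilpotent, by
theorems of Morel and of Andrews and Miller \cite{AM}. Hence the
Kahn-Priddy statement fails at $2$ \cite[Theorem 2.8]{H}.

We reverse the order and prove the failure directly, in a stronger form.

\begin{theorem}\label{failure}
Let $(q,w)$ be arbitrary. The map (\ref{transfer}) is not $p$-locally
onto in the following cases:
\begin{itemize}
\item[(i)] $k$ is any field, $p$ is any prime, and $(s,t)=(2p-3,p-1)$;
\item[(ii)] $k=\C$, $p=2$ and $(s,t)=(9,5)$.
\end{itemize}
In particular, there is no field and no prime for which the unstable
motivic Kahn-Priddy theorem holds.
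\end{theorem}

Part (i) proves Theorem \ref{main}, because it shows that the hypothesis
is never satisfied. The examples of \cite[Theorem 2.8]{H} are part (i)
with $p=2$, $q=4$, and part (ii) with $(q,w)=(576,320)$. The restriction
on $k$ in the first and the desuspension hypothesis in the second are no
longer needed. The proof of (i) consists of Propositions
\ref{obstruction} and \ref{element}, and its only input is elementary
$K$-theory. The argument in \cite{H} also gives a criterion for a single
element to be nilpotent, and that criterion is not vacuous. So that
nothing is lost, we prove it separately in Proposition \ref{single}.

The same Adams operation helps to prove the other result of \cite{H},
on the spectrum $\KT$ representing Witt groups.

\begin{theorem}[{Hornbostel \cite[Theorem 3.2]{H}}]\label{witt}
For $k=\C$, the unit of $\KT$ extends over $S[\eta^{-1},\mu_9^{-1}]$.
The induced map $\pi_{**}(S[\eta^{-1},\mu_9^{-1}])\to\pi_{**}\KT$ is
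onto, and its kernel is a copy of $\pi_{**}\KT$ shifted by $(7,4)$.
\end{theorem}

In \cite{H} this is read off from the computation of
$\pi_{**}(S[\eta^{-1}])$ in \cite{AM}, which Bachmann and Hopkins
\cite{BH} have since generalized to other fields. We use neither. Once
$\mu_9$ is inverted as well, a dimension count against a classical
height one computation suffices.

\medskip

Several ingredients are borrowed. Our obstruction is the complex
$e$-invariant of Adams \cite{Ad} modulo $p$, and the fibre of $\psi-1$
below is a variant of the image of $J$ spectrum. Splitting projective
spaces by power maps, and finding $\alpha_1$ in $\C P^p$, are classical
in topology; see e.g.\ \cite{MNT}. Motivic classes $\alpha_1$ were
constructed differently, under restrictions on the field, by Asok, Fasel
and Hopkins \cite[Proposition 2.2.5]{AFH}. That $S[\eta^{-1}]$ is a
module over the cofibre of $\tau$ is pointed out by Gheorghe \cite{Gh}.
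Finally, Balderrama \cite{Bal} has recently shown that a motivic
Kahn-Priddy theorem does hold for the \emph{geometric} classifying
space. There is no conflict with Theorem \ref{failure}, which rests on
the fact that all cells of the simplicial classifying space have weight
zero.

\section{On the failure of the motivic Kahn-Priddy theorem}

We first recall the transfer. The spectrum
$(\bigvee_{i=1}^pT)^{\wedge p}$ is a wedge of copies of $T^{\wedge p}$
indexed by the self-maps of $\{1,\dots,p\}$. The bijections form a free
$\Sigma_p$-orbit, so they contribute one summand $T^{\wedge p}$ to
$D_p(\bigvee_{i=1}^pT)$. By definition, $\tau_p$ is $D_p$ of the
diagonal followed by the projection to this summand. Thus, for the
canonical map $\iota:T^{\wedge p}\to D_pT$,
\begin{equation}\label{norm}
\tau_p\circ\iota=\sum_{\gamma\in\Sigma_p}\gamma .
\end{equation}

\begin{definition}
An element of $\pi_{s,t}(S)$ is a \emph{transfer} if, for some $(q,w)$,
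a multiple of it by an integer prime to $p$ lies in the image of
(\ref{transfer}).
\end{definition}

Put $\ell=p+1$, $\bK=\KGL[1/\ell]$ and $K(X)=[X,\bK]$. We write $\PP^n$
also for the suspension spectrum of projective space, pointed at
$\PP^0$. We use three standard facts, valid over any field.
\begin{itemize}
\item[(K1)] The group $\pi_{s,t}\KGL=K_{s-2t}(k)$ is zero for $s<2t$ and
is $\Z$ for $s=2t$.
\item[(K2)] There is a map $\psi:\bK\to\bK$ which induces the Adams
operation $\psi^\ell$ on $K_0[1/\ell]$ of smooth schemes and
multiplication by $\ell^t$ on $\pi_{2t,t}\bK$ (\cite[section 5.3]{Ri};
see also \cite[section 3]{BH}).
\item[(K3)] The group $K(\PP^n)$ is the ideal $(U)$ in
$\Z[1/\ell][U]/(U^{n+1})$, where $U=[\mathcal{O}(1)]-1$. The class $U^n$
comes from a generator on the top cell $\PP^n/\PP^{n-1}=S^{2n,n}$.
\end{itemize}
The unit of $\KGL$ gives a ring homomorphism
$\deg:\pi_{0,0}(S)\to\pi_{0,0}\KGL=\Z$.

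Let $Cx$ be the cone of a map $x:S^{2m-1,m}\to S^{2n,n}$. By (K1), the
map $\bK\wedge x$ is null. So $K(Cx)$ is free over $\Z[1/\ell]$ with one
generator for each cell, and $[Cx,\bK/p]=K(Cx)/p$. As $\ell\equiv1$
modulo $p$, the class of the top cell is fixed by $\psi$ modulo $p$.
Therefore:
\begin{itemize}
\item[$(*)$] $\psi$ is the identity on $K(Cx)/p$ as soon as it fixes one
class which restricts to a generator on the bottom cell.
\end{itemize}

\begin{proposition}\label{obstruction}
If $x:S^{2m-1,m}\to S^{2n,n}$ represents a transfer, then $\psi$ is the
identity on $K(Cx)/p$.
\end{proposition}

\begin{proof}
Let $\bE$ be the fibre of $\psi-1:\bK/p\to\bK/p$. The group
$\pi_{s,j}(\bK/p)$ is zero for $s<2j$. For $s=2j$ it is $\Z/p$, and
$\psi-1$ vanishes on it. Hence
$$\bE_{s,m}=0\ \text{ for } s<2m-1,\qquad
\bE_{2m-1,m}\cong\pi_{2m,m}(\bK/p)=\Z/p,$$
and $\pi_{0,0}(S)$ acts on the last group through $\deg$. Moreover, a
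generator of $\pi_{2n,n}(\bK/p)$ lifts to a map $y:S^{2n,n}\to\bE$.

Put $D=D_pT\wedge T^{\wedge(-p)}$, and regard $\iota$ and $\tau_p$ as
maps $S\to D\to S$. The skeleta of $E\Sigma_p$ build $D$ from $S$ by
attaching cells $S^{i,0}$ with $i\geq1$. Since $\bE_{2m-1-i,m}=0$ for
these $i$, the map
$$\iota_*:\bE_{2m-1,m}\to\bE_{2m-1,m}(D)$$
is onto. The group $\Sigma_p$ acts on the sphere $T^{\wedge p}$ by units
of $\pi_{0,0}(S)$, whose degrees form a character $\Sigma_p\to\{\pm1\}$.
By (\ref{norm}), the degree of $\tau_p\iota$ is $p!$ or $0$, so
$(\tau_p\iota)_*$ is zero on $\bE_{2m-1,m}$. Consequently $(\tau_p)_*$
is zero on $\bE_{2m-1,m}(D)$.

Now write $cx=(\tau_p)_*(z)$, with $c$ prime to $p$ and
$z\in\pi_{**}(D)$. Then $c\,(y\circ x)=(\tau_p)_*(y\wedge z)=0$ in
$\bE_{2m-1,m}=\Z/p$. So $y\circ x=0$, and $y$ extends over $Cx$. The
composite $Cx\to\bE\to\bK/p$ is a class as in $(*)$.
\end{proof}

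It remains to find maps for which $\psi$ is not the identity.

\begin{proposition}\label{element}
For every $k$ and $p$ there is a map $x:S^{2p-1,p}\to S^{2,1}$ such that
$\psi$ is not the identity on $K(Cx)/p$. For $p=2$ one may take
$x=\eta$.
\end{proposition}

\begin{proof}
Choose a primitive root $r\geq1$ modulo $p$, and let $f$ be the self-map
of projective space which raises each coordinate to the $r$th power.
Then $f^*U=(1+U)^r-1\equiv rU$ modulo $U^2$. So $f$ induces on
$\PP^j/\PP^{j-1}$ an element $d_j\in\pi_{0,0}(S)$ of degree $r^j$. The
stable self-map $f-d_j$ of $\PP^j$ becomes zero after projecting to the
top cell, and hence lifts to a map $g_j:\PP^j\to\PP^{j-1}$. Put
$$g=g_2\circ\dots\circ g_{p-1}:\PP^{p-1}\to\PP^1=S^{2,1},$$
which is the identity if $p=2$. The map $g_j^*$ sends the restriction of
$V\in K(\PP^j)$ to $(f^*-r^j)V$, so it multiplies the coefficient of $U$
by $r-r^j$. Thus
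$$g^*U\equiv cU \pmod{U^2},\qquad c=\prod_{j=2}^{p-1}(r-r^j),$$
and $c$ is prime to $p$ by the choice of $r$.

Let $x$ be the composite of $g$ with the attaching map
$S^{2p-1,p}\simeq\A^p\setminus0\to\PP^{p-1}$ of the top cell of $\PP^p$.
For $p=2$ this is $\eta$. The map $g$ extends to $\PP^p\to Cx$, so the
image of $K(Cx)$ in $K(\PP^p)$ contains a class $V\equiv cU$ modulo
$U^2$. In $\F_p[U]/(U^{p+1})$ we have
$$\psi(U)=(1+U)(1+U^p)-1=U+U^p,\qquad \psi(U^j)=U^j\ \text{ for } j\geq2.$$
Hence $\psi(V)-V=cU^p\neq0$ modulo $p$.
\end{proof}

The next lemma is not needed for Theorem \ref{main}.

\begin{lemma}\label{mu}
For $k=\C$, $p=2$ and $\mu_9:S^{9,5}\to S$, the operation $\psi$ is not
the identity on $K(C\mu_9)/2$.
\end{lemma}

\begin{proof}
Complex realization takes $\KGL$ to $KU$. It identifies $K(C\mu_9)$ with
$KU^0(C\mu_9^{top})[1/3]$, because it does so on both cells. The
realization of $\psi$ acts on $\pi_{2j}KU[1/3]$ by $3^j$. So it agrees
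with $\psi^3$ rationally, and hence on this torsion-free group.

The class $\mu_9^{top}$ is detected by $\alpha_5$, which means that its
complex $e$-invariant is $e\equiv\frac12$ modulo $\Z$ (see \cite{Ad} and
\cite[section 5.3]{Ra}). For generators $a$ and $b$ belonging to the
bottom and the top cell, we have $\psi^3(a)=a\pm(3^5-1)e\,b$. The integer
$(3^5-1)e=242e$ is odd.
\end{proof}

\begin{proof}[Proof of Theorems \ref{failure} and \ref{main}]
By Proposition \ref{obstruction}, neither the element
$x\in\pi_{2p-3,p-1}(S)$ of Proposition \ref{element} nor $\mu_9$ is a
transfer. This proves (i) and (ii). Since $2p-3\geq1$, the unstable
motivic Kahn-Priddy theorem would make $x$ a transfer. So it is false
for all $k$ and $p$, and Theorem \ref{main} follows.
\end{proof}

We close this section with the criterion for a single element. Taking
$m$ sufficiently divisible, it also implies Theorem \ref{main}, without
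appeal to the falsity of the hypothesis. Here the idea is that of
Nishida \cite{N}, May \cite[chapter II]{BMMS} and \cite{H}; we only
shorten the argument by inverting the element first.

\begin{proposition}\label{single}
Let $x\in\pi_{s,t}(S)$ be $p$-power torsion. If $x$ lies $p$-locally in
the image of (\ref{transfer}) for $(q,w)=(ms,mt)$ and some $m\geq1$,
then $x$ is nilpotent.
\end{proposition}

\begin{proof}
Let $R$ be the commutative ring spectrum $S[x^{-1}]$. We must show that
$A=\pi_{0,0}R$ is zero. Extension of scalars to $R$ commutes with $D_p$
and $\tau_p$. It makes $S^{s,t}$ and $S^{ms,mt}$ equivalent to the unit
object, and it inverts $x$ and all integers prime to $p$. So in
$R$-modules there is a map $z:R\to D_pR$ with $\tau_pz=1$.

Let $\xi:D_pR\to R$ be the multiplication, and put
$P(n)=\xi\circ D_p(n)\circ z\in A$ for $n\geq0$. This depends only on
the class of $n$ in $A$, and $P(0)=0$. Factor $n$ as the diagonal
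$R\to\bigvee_{i=1}^nR$ followed by the fold map. The summands of
$(\bigvee_{i=1}^nR)^{\wedge p}$ are indexed by the maps
$\{1,\dots,p\}\to\{1,\dots,n\}$; sort them by their image. Every image
with $j$ elements contributes the same $c_j\in A$ to $P(n)$,
independently of $n$, and $c_p=\xi\iota\tau_pz=1$. Thus
$$P(n)=\sum_{j=1}^{p-1}\binom{n}{j}c_j+\binom{n}{p}.$$
If $A\neq0$, its characteristic is $n=p^i$ with $i\geq1$. Then $P(n)=0$,
and $n$ divides $\binom nj$ for $0<j<p$. Hence $n$ divides $\binom np$.
This is impossible, as $\binom{p^i}{p}$ has $p$-adic valuation $i-1$.
\end{proof}

\section{The comparison with the Witt spectrum}

From now on $k=\C$ and $p=2$. The hermitian $K$-theory spectrum sits in
a cofibre sequence $\Sigma^{1,1}\KO\xrightarrow{\eta}\KO\to\KGL$
\cite[Theorem 3.4]{RO}, and $\KT=\KO[\eta^{-1}]$. One has
$\pi_{**}\KT=\F_2[\eta^{\pm1},\beta^{\pm1}]$ with $|\beta|=(8,4)$
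\cite{H05}, and $\pi_{10,5}\KO=GW^{[3]}_0(\C)=\Z/2$ (see e.g.\
\cite{Bac}).

\begin{lemma}\label{unit}
The unit of $\KT$ sends $\mu_9$ to $\eta\beta$.
\end{lemma}

\begin{proof}
Otherwise it sends $\mu_9$ to zero. By (K1) and the cofibre sequence,
$\eta$ acts injectively on $\pi_{s,t}\KO$ for $s<2t$. So $\mu_9$ is
already zero in $\pi_{9,5}\KO$, and the unit extends to a map
$a:C\mu_9\to\KO$. As $\mu_9$ is torsion, $C\mu_9$ retracts rationally
onto $S$. Rationally $a$ is the pullback of $1$ along this retraction,
since $\pi_{10,5}\KO\otimes\Q=0$. Hence the image of $a$ in the
torsion-free group $K(C\mu_9)$ is fixed by $\psi$. By $(*)$, this
contradicts Lemma \ref{mu}.
\end{proof}

For a $2$-primary $BP_*BP$-comodule $M$, write
$\Ext(M)_{s,w}=\Ext^{2w-s,2w}_{BP_*BP}(BP_*,M)$. We need two known
results.
\begin{itemize}
\item[(A)] The $2$-completed sphere has an element $\tau$ of bidegree
$(0,-1)$ with $\tau\eta^4=0$. Its cofibre $C\tau$ is a ring spectrum,
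and there is a ring isomorphism
$\pi_{**}C\tau\cong\Ext(BP_*)\otimes\Z_2$. It takes $\eta$, the Hopf
element $\sigma\in\pi_{7,4}(S)$ and $\mu_9$ to the classes $\alpha_1$,
$\alpha_{4/4}$ and $\alpha_5$ detecting them (\cite[chapter 6]{Is},
\cite{Gh}).
\item[(B)] One has
$\Ext(v_1^{-1}BP_*/2)=\F_2[v_1^{\pm1},h]\otimes\Lambda(\rho)$, with
$v_1$, $h$, $\rho$ in bidegrees $(2,1)$, $(1,1)$, $(-1,0)$. The classes
$\alpha_1$ and $\alpha_5$ reduce to $h$ and $v_1^4h$. The reduction of
$\alpha_{4/4}$ is the Bockstein of a generator of
$\Ext^{0,8}(v_1^{-1}BP_*/2^\infty)=\Z/16$. It is non-zero, because that
generator is not divisible by $2$ (\cite[sections 3 and 4]{MRW},
\cite[section 5.2]{Ra}).
\end{itemize}

\begin{proposition}\label{count}
Let $L=S[\eta^{-1},\mu_9^{-1}]$. Then $\pi_{**}L$ is free over
$\F_2[\eta^{\pm1},\mu_9^{\pm1}]$ with basis $1,\sigma$.
\end{proposition}

\begin{proof}
On the fibre of $S\to S^\wedge_2$ the integer $2$ is invertible, so
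$\eta$ acts by zero there, as $2\eta=0$. Hence $L$ does not change if we
first complete $S$ at $2$. In $\pi_{**}L$ we have $2=0$ and $\tau=0$.
Let $e_n$ be the $\F_2$-dimension of $\pi_{s,w}L$ for $s-w=n$. This is
well defined and $4$-periodic in $n$, since $\eta$ and $\mu_9$ are
invertible.

Let $A$ and $B$ be obtained from $\Ext(BP_*)$ and $\Ext(BP_*/2)$ by
inverting $\alpha_1$ and $\alpha_5$. By (A), $A=\pi_{**}(L/\tau)$. By
(B),
$$B=\F_2[v_1^{\pm1},h^{\pm1}]\otimes\Lambda(\rho),$$
which has dimension $2$ in every bidegree. The long exact sequences for
multiplication by $\tau$ and by $2$ break up into
\begin{gather*}
0\to\pi_{s,w}L\to A_{s,w}\to\pi_{s-1,w+1}L\to0,\\
0\to A_{s,w}\to B_{s,w}\to A_{s-1,w}\to0.
\end{gather*}
Therefore $e_n+e_{n-1}+e_{n-2}+e_{n-3}=2$. By (B), the elements $1$ and
$\sigma$ have non-zero images in $B$, so $e_0\geq1$ and $e_3\geq1$.
Thus $e_0=e_3=1$ and $e_1=e_2=0$.
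\end{proof}

\begin{proof}[Proof of Theorem \ref{witt}]
By Lemma \ref{unit}, both $\eta$ and $\mu_9$ act invertibly on $\KT$,
so the unit extends over $L$. The extension maps
$\F_2[\eta^{\pm1},\mu_9^{\pm1}]$ isomorphically onto $\pi_{**}\KT$. It
kills $\sigma$, because $\pi_{7,4}\KT=0$. By Proposition \ref{count},
the kernel is $\sigma\cdot\F_2[\eta^{\pm1},\mu_9^{\pm1}]$, which is
$\pi_{**}\KT$ shifted by $(7,4)$.
\end{proof}

\end{document}
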